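\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\varepsilon}
\newcommand{\tI}{\tilde I}
\newcommand{\tD}{\tilde\Delta}

\title{A correction and a short proof of the\\ semiparametric Bernstein--von Mises theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main theorem of Bickel and Kleijn [\textit{Ann. Statist.} \textbf{40} (2012) 206--237] gives conditions under which the marginal posterior for a parameter of interest approaches the efficient normal law in total variation. We show that it is false as stated. In two Gaussian models that meet all of its conditions, the posterior has the wrong variance and the wrong center, respectively. We then prove the same assertion under the original prior mass, entropy and rate conditions. The smoothness and domination conditions are replaced by a uniform likelihood expansion and by stability of the nuisance prior under small shifts, and neither of these can be omitted. The proof bounds the marginal posterior density from below by a multiple of the normal density, in a single step. It uses no tests, no conditional posteriors and no expansion of the integrated likelihood. The method is applied to partial linear regression.
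\end{abstract}

\section{Introduction}

The approximate normality of posterior distributions was noticed by Laplace and made precise by Bernstein, von Mises and Le Cam. In a smooth parametric model with a reasonable prior, the posterior merges in total variation with a normal law that is centered at an efficient estimator and has the inverse Fisher information as its covariance \cite{LY,vdV}. Credible sets may then be read as confidence sets. For an infinite-dimensional parameter this can fail (Freedman \cite{Fr}).

The semiparametric problem lies between these cases. An i.i.d.\ sample $X_1,\dots,X_n$ is drawn from $P_0=P_{\theta_0,\eta_0}$, where $\theta\in\Theta\subset\RR^k$ is of interest and $\eta\in H$ is a nuisance parameter. Let $\tilde\ell$ be the efficient score at $P_0$, let $\tI=P_0\tilde\ell\tilde\ell^T$, and put
\[
\tD_n=\frac1{\sqrt n}\sum_{i=1}^n\tI^{-1}\tilde\ell(X_i),\qquad N_n=N(\tD_n,\tI^{-1}).
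\]
The question is whether the posterior $\Pi_n$ for $h=\sqrt n(\theta-\theta_0)$ satisfies
\begin{equation}\label{bvm}
\sup_A\bigl|\Pi_n(h\in A)-N_n(A)\bigr|\stackrel{P_0}{\longrightarrow}0 .
\end{equation}

An early general treatment is due to Shen \cite{Sh}. Bickel and Kleijn \cite{BK} approach (\ref{bvm}) through local asymptotic normality (LAN) of the integrated likelihood, and Chae \cite{Ch} carries this out for symmetric-error models using a uniform expansion. Castillo \cite{Ca1} proves (\ref{bvm}) from a uniform expansion and a change of variables in the prior; a streamlined version is Theorem 12.9 of Ghosal and van der Vaart \cite{GV}. These are the results closest to ours. Their proofs bound the numerator and the denominator of Bayes' formula from both sides, and they require concentration of a second posterior, that of $\eta$ given $\theta=\theta_0$ (see also Theorem 2.2 in \cite{MV}). Laplace transforms \cite{RR,CR,FNV} and Stein's method \cite{Ro} give other proofs, under different conditions, but these yield weak convergence rather than (\ref{bvm}). That a bias can spoil the limit was shown by Castillo \cite{Ca2} and by Rivoirard and Rousseau \cite{RR}.

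Our aim is a simpler proof of the main result of \cite{BK}, its Theorem 2.1. That statement cannot be proved at full strength, because it is false (Theorem \ref{false}); we know of no earlier counterexample to it. What we prove is a corrected theorem (Theorem \ref{main}). It has the same conclusion, drops three of the original hypotheses and adds two, each of which is needed to exclude one of the counterexamples. Its complete proof consists of Theorem \ref{conc}, Lemma \ref{minor} and one paragraph that combines them.

\subsection*{Notation and conventions}
We write $\theta_n(h)=\theta_0+h/\sqrt n$ and $B_M=\{h:\|h\|\le M\}$, and regard $\Pi_n$ as a law for $(h,\eta)$. Put
\[
\ell_n(h,\eta)=\sum_{i=1}^n\log\frac{p_{\theta_n(h),\eta}}{p_0}(X_i),\qquad
\Gamma_n(h)=h^T\tI\tD_n-\tfrac12h^T\tI h,
\]
with $\ell_n=-\infty$ outside the parameter set. The density $\phi_n$ of $N_n$ is proportional to $e^{\Gamma_n}$. Expectations are written $Pf$, and $\PP_n$ is the empirical measure. For probability measures, $\|P-Q\|=\sup_A|P(A)-Q(A)|$. The Hellinger distance is given by $d^2(P,Q)=\int(\sqrt p-\sqrt q)^2$, and $d_H(\eta,\eta')=d(P_{\theta_0,\eta},P_{\theta_0,\eta'})$. Densities, $d_H$-balls and the suprema that occur below are taken to be (jointly) measurable.

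\section{Main results}

\subsection{Method of proof}

Two probability densities are close in total variation as soon as one of them is nearly bounded below by the other on a set of large probability. So it is enough to show that the marginal posterior density at a point $g$ is not much smaller than $\phi_n(g)$.

Let $\theta\mapsto\eta^*(\theta)$ be a least-favorable submodel. Move the point $(h,\eta)$ parallel to this submodel, to $(g,\eta+v_n(g,h))$, where
\[
v_n(g,h)=\eta^*(\theta_n(g))-\eta^*(\theta_n(h)).
\]
The likelihood should change by a factor close to $\phi_n(g)/\phi_n(h)$, and the prior should hardly change. Integrating this comparison over the starting point $(h,\eta)$ gives the lower bound at $g$ (Section \ref{secnormal}). Only the starting point has to be localized, and for that, concentration of the joint posterior suffices (Section \ref{secconc}).

The ingredients have precedents. Posterior and normal densities are compared at two points in the proof of Theorem 10.1 in \cite{vdV}, the shift comes from \cite{Sh,Ca1}, and Chen \cite{Chen} writes a marginal posterior density as a posterior average of weighted density ratios. The simplification comes from using them together in a one-sided bound, so that the normalizing constant of the posterior never has to be approximated.

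\subsection{Main theorem}

The standing assumptions are those of \cite{BK}.

\smallskip\noindent\textit{Model.} The model is dominated and identifiable, $\Theta$ is open, and $H$ is a measurable subset of a vector space in which translations are measurable. A least-favorable submodel $\eta^*:U_0\to H$ exists on a neighborhood $U_0$ of $\theta_0$, and $\tI$ is nonsingular.

\smallskip\noindent\textit{Prior.} The prior is $\Pi_\Theta\times\Pi_H$. Its first factor is \emph{thick} at $\theta_0$: it has a Lebesgue density $\pi$ that is continuous and positive at $\theta_0$. We put $\pi_n(h)=\pi(\theta_n(h))$, and extend $\pi$ and $\Pi_H$ by zero outside $\Theta$ and $H$.

\smallskip
Let $\rho_n\downarrow0$ with $n\rho_n^2\to\infty$. Let $H_n\subset H$ be measurable sets with
\begin{equation}\label{sieve}
(n\rho_n^2)^{-1}\log\Pi_H(H\setminus H_n)\to-\infty ;
\end{equation}
in \cite{BK}, $H_n=H$. Define
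\begin{align*}
D_n(L)&=\{\eta\in H_n:d_H(\eta,\eta_0)\le L\rho_n\},\\
K_n(M)&=\{\eta\in H:P_0\psi_\eta\le\rho_n^2,\ P_0\psi_\eta^2\le\rho_n^2\},\qquad
\psi_\eta=\sup_{h\in B_M}-\log\frac{p_{\theta_n(h),\eta}}{p_0},
\end{align*}
and write $Q_{\theta,\zeta}=P_{\theta,\eta^*(\theta)+\zeta}$. Bickel and Kleijn impose the following conditions, for all $L,M>0$.
\begin{itemize}
\item[(S)] For large $n$, $s_n(h)=\int e^{\ell_n(h,\eta)}\,d\Pi_H(\eta)$ is almost surely continuous in $h$. For each $\zeta$ in a Hellinger neighborhood of $0$, the model $\theta\mapsto Q_{\theta,\zeta}$ is stochastically LAN: its LAN expansion at $\theta_0$ holds under $Q_{\theta_0,\zeta}$ along every random sequence $(h_n)$ that is bounded in probability.
\item[(i)] There is a $K>0$ with $\Pi_H(K_n(M))\ge e^{-Kn\rho_n^2}$ for large $n$.
\item[(ii)] For large $n$, $H_n$ is covered by at most $e^{n\rho_n^2}$ balls of $d_H$-radius $\rho_n$.
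\item[(iii)] For every random sequence $(h_n)$ in $B_M$,\footnote{This is the meaning of ``bounded'' in the proofs of \cite{BK}. If it meant bounded in probability, (S) and (iii) could never hold together: at $\zeta=0$ and $h_n=\tD_n$, the likelihood ratio converges in law to $\exp(\chi_k^2/2)$, which has infinite mean.}
\[
\sup_{\zeta:\,d_H(\eta_0+\zeta,\eta_0)<\rho_n}Q^n_{\theta_0,\zeta}\prod_{i=1}^n\frac{q_{\theta_n(h_n),\zeta}}{q_{\theta_0,\zeta}}(X_i)=O(1).
\]
\item[(iv)] Uniformly over $h\in B_M$ and $\eta\in H_n$ with $d_H(\eta,\eta_0)\ge L\rho_n$,
\[
d(P_{\theta_n(h),\eta},P_{\theta_0,\eta})/d_H(\eta,\eta_0)\to0 .
\]
\item[(v)] $\Pi_n(\|h\|>M_n)\to0$ in $P_0$-probability whenever $M_n\to\infty$.
\end{itemize}
Theorem 2.1 of \cite{BK} asserts that (S) and (i)--(v), with $H_n=H$, imply (\ref{bvm}). In place of (S) and (iii) we use the following two conditions, for all $L,M,\ep>0$.
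\begin{itemize}
\item[(vi)] With $P_0$-probability tending to one,
\[
\ell_n(g,\eta+v_n(g,h))-\Gamma_n(g)\ge\ell_n(h,\eta)-\Gamma_n(h)-\ep
\]
for all $g,h\in B_M$ and all $\eta\in D_n(L)$ with $\eta+v_n(g,h)\in H$.
\item[(vii)] For large $n$, all $g,h\in B_M$ and all measurable $A\subset D_n(L)$,
\[
\Pi_H(A+v_n(g,h))\ge e^{-\ep}\,\Pi_H(A).
\]
\end{itemize}

\begin{theorem}[Counterexamples]\label{false}
There are two models and priors that satisfy the standing assumptions, \textup{(S)} and \textup{(i)--(v)} with $H_n=H$, and for which \textup{(\ref{bvm})} fails. The first also satisfies \textup{(vi)}, and the second also satisfies \textup{(vii)}.
\end{theorem}

\begin{theorem}[Semiparametric Bernstein--von Mises]\label{main}
Under the standing assumptions, conditions \textup{(i)}, \textup{(ii)} and \textup{(iv)--(vii)} imply \textup{(\ref{bvm})}.
\end{theorem}

Theorem \ref{main} is proved in Sections \ref{secconc} and \ref{secnormal}, and Theorem \ref{false} in Section \ref{secnec}. Three comments on the conditions are in order.

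First, (vi) holds if the log-likelihood ratio of $Q_{\theta_n(h),\zeta}$ to $Q_{\theta_0,\zeta}$ equals $\Gamma_n(h)+o_{P_0}(1)$, uniformly in $h\in B_M$ and in the $\zeta$ concerned. This differs from (S) in being uniform and in referring to the true distribution. It therefore contains a no-bias requirement, as in the theory of profile likelihood \cite{MvdV}.

Second, (vii) is a version of the change-of-measure condition in \cite{Ca1,GV}. It is void if $\eta^*$ is constant. The sets $H_n$ are included to accommodate Gaussian priors. Suppose that $\Pi_H$ is centered Gaussian, $k=1$ and $\eta^*(\theta)=\eta_0+(\theta-\theta_0)\gamma$, where $\gamma$ has norm $\sigma<\infty$ in the reproducing kernel Hilbert space. The Cameron--Martin formula reads $\Pi_H(A+t\gamma)=\int_Ae^{-tZ-t^2\sigma^2/2}\,d\Pi_H$ with $Z\sim N(0,\sigma^2)$. Hence (vii) holds after intersecting $H_n$ with $\{|Z|\le(n\rho_n)^{1/2}\}$, and this preserves (\ref{sieve}).

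Third, the two conditions address two invalid steps in the proof of Theorem 4.2 of \cite{BK}. Equation (4.7) there is deduced from closeness of the \emph{total masses} that two shifted priors give to a ball, whereas the measures themselves must be close. Also, the errors in (4.7), (4.9) and (4.11) are additive, but they are eventually divided by $s_n(0)$, which may be exponentially small.

\section{Posterior convergence of the nuisance}\label{secconc}

We apply two standard devices directly to the joint posterior: the lower bound of Ghosal, Ghosh and van der Vaart (\cite{GGV}, Lemma 8.1) for the denominator, and Walker's square-root argument \cite{Wa} for the numerator.

\begin{theorem}[Nuisance rate]\label{conc}
Assume \textup{(i)}, \textup{(ii)} and \textup{(iv)}. For every $M>0$ there is an $L>0$ such that $\Pi_n(\|h\|\le M,\ \eta\notin D_n(L))\to0$ in $P_0$-probability.
\end{theorem}

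\begin{proof}
Write $\rho=\rho_n$ and take $L=10+2\sqrt K$. Let $\mu$ be the prior conditioned on $h\in B_M$, and put $\Lambda(A)=\int_{B_M\times A}e^{\ell_n}\,d\mu$. Then $\Pi_n(B_M\times A)\le\Lambda(A)/\Lambda(H)$.

\emph{Denominator.} Let $\bar\psi$ be the average of $\psi_\eta$ under $\Pi_H(\cdot\mid K_n(M))$, so that $P_0\bar\psi\le\rho^2$ and $P_0\bar\psi^2\le\rho^2$. By Jensen's inequality, (i) and Chebyshev's inequality,
\[
\Lambda(H)\ge\Pi_H(K_n(M))\,e^{-n\PP_n\bar\psi}\ge e^{-(K+2)n\rho^2}
\]
with probability at least $1-1/(n\rho^2)$. It remains to show that $\Lambda(H\setminus D_n(L))=o_{P_0}(e^{-(K+2)n\rho^2})$.

\emph{Numerator.} The set $H\setminus H_n$ is negligible by (\ref{sieve}), since $P_0^n\Lambda(H\setminus H_n)\le\Pi_H(H\setminus H_n)$. By (ii), $H_n\setminus D_n(L)$ splits into at most $e^{n\rho^2}$ cells of diameter at most $2\rho$. Fix a cell $A$ and a point $\eta_1\in A$, and let $r=d_H(\eta_1,\eta_0)>L\rho\ge10\rho$. By (iv), for large $n$ (uniformly in the cell) and all $(h,\eta)\in B_M\times A$,
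\[
d(P_{\theta_n(h),\eta},P_{\theta_0,\eta_1})\le\tfrac14(r+2\rho)+2\rho\le\tfrac12r .
\]
Hellinger balls are convex. So every mixture $\bar p$ of these densities is at distance at least $r/2$ from $p_0$, and $P_0\sqrt{\bar p/p_0}\le1-L^2\rho^2/8$.

Let $Z_i$ be $\Lambda(A)$ computed from the first $i$ observations only, with the same $\mu$ and $\theta_n$. Then $Z_0\le1$ and $Z_i=Z_{i-1}\,(\bar p_i/p_0)(X_i)$, where $\bar p_i$ is such a mixture with weights depending on $X_1,\dots,X_{i-1}$. Successive conditioning gives $P_0^n\sqrt{\Lambda(A)}\le e^{-L^2n\rho^2/8}$. Summing over the cells,
\[
P_0^n\sqrt{\Lambda(H_n\setminus D_n(L))}\le e^{(1-L^2/8)n\rho^2}=o\bigl(e^{-(K+2)n\rho^2/2}\bigr),
\]
because $L^2>4K+16$. Markov's inequality finishes the proof.
\end{proof}

\section{Posterior asymptotic normality}\label{secnormal}

The following inequality holds for a fixed sample.

\begin{lemma}[Minorization]\label{minor}
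Let $B,C\subset\RR^k$, $D\subset H$ and $\delta:\RR^k\to[0,\infty)$ be measurable. Suppose that for every $g\in B$ and $h\in C$ there is a vector $v$ such that:
\begin{itemize}
\item[\textup{(a)}] $\pi_n(g)\ge e^{-\delta(h)}\pi_n(h)$;
\item[\textup{(b)}] $\ell_n(g,\eta+v)-\Gamma_n(g)\ge\ell_n(h,\eta)-\Gamma_n(h)-\delta(h)$ for all $\eta\in D$ with $\eta+v\in H$;
\item[\textup{(c)}] $\Pi_H(A+v)\ge e^{-\delta(h)}\Pi_H(A)$ for all measurable $A\subset D$.
\end{itemize}
Then
\[
\|\Pi_n(h\in\cdot)-N_n\|\le1-\frac{N_n(B)\,\Pi_n(C\times D)}{\int e^{3\delta}\,dN_n}.
\]
\end{lemma}

\begin{proof}
Let $f(h,\eta)\propto\pi_n(h)e^{\ell_n(h,\eta)}$ be the posterior density with respect to $dh\times\Pi_H$, and let $f(h)=\int f(h,\eta)\,d\Pi_H(\eta)$. Fix $g\in B$ and $h\in C$. By (c), $\Pi_H$ is at least $e^{-\delta(h)}$ times the image of $\Pi_H|_D$ under $\eta\mapsto\eta+v$. In particular $\eta+v\in H$ for almost all $\eta\in D$. Using this, and then (a) and (b),
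\[
f(g)\ \ge\ e^{-\delta(h)}\int_Df(g,\eta+v)\,d\Pi_H(\eta)\ \ge\ e^{-3\delta(h)}\,\frac{\phi_n(g)}{\phi_n(h)}\int_Df(h,\eta)\,d\Pi_H(\eta).
\]
Multiply the outer terms by $e^{3\delta(h)}\phi_n(h)$ and integrate over $h\in C$. This gives $f\ge\kappa\phi_n$ on $B$, where $\kappa=\Pi_n(C\times D)/\int e^{3\delta}dN_n\le1$. The distance to be bounded equals $1-\int\min(f,\phi_n)\le1-\kappa N_n(B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ep>0$. There is an $M$ with $\limsup_nP_0^n\Pi_n(\|h\|>M)\le\ep$, since otherwise a diagonal sequence $(M_n)$ would violate (v). As $(\tD_n)$ is tight, we may also assume that $P_0^nN_n(B_M^c)\le\ep$. Take $L$ from Theorem \ref{conc}. By thickness, (vi) and (vii), Lemma \ref{minor} applies with probability tending to one, with $B=C=B_M$, $D=D_n(L)$, $v=v_n(g,h)$ and $\delta\equiv\ep$. It gives
\[
\|\Pi_n(h\in\cdot)-N_n\|\le3\ep+N_n(B_M^c)+\Pi_n(\|h\|>M)+\Pi_n(\|h\|\le M,\ \eta\notin D_n(L)).
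\]
The expected distance therefore has limit superior at most $5\ep$.
\end{proof}

Condition (v) is singled out in \cite{BK} as the hardest to check. As in \cite{Ca1,GV}, it can be traded for an expansion on a larger range of $h$. The same lemma covers this case, still without a condition on the posterior given $\theta=\theta_0$.

\begin{corollary}[No parametric rate assumed]\label{norate}
Let $\Pi_n(C_n\times D_n)\to1$ in $P_0$-probability. Suppose that for all $M,\ep>0$, with probability tending to one, \textup{(a)--(c)} hold with $B=B_M$, $C=C_n$, $D=D_n$ and $\delta(h)=\ep(1+\|h\|^2)$. Then \textup{(\ref{bvm})} holds.
\end{corollary}

\begin{proof}
As $M\to\infty$ and $\ep\downarrow0$, both $N_n(B_M)$ and $\int e^{3\delta}dN_n$ tend to one, uniformly for $\tD_n$ in bounded sets. Apply Lemma \ref{minor} and tightness of $(\tD_n)$.
\end{proof}

The vector $v$ in Lemma \ref{minor} is arbitrary. Approximately least-favorable submodels that change with $n$ are thus covered without further argument.

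\section{The need for the added conditions}\label{secnec}

\subsection{Two counterexamples}

Let $X=(Y,Z_1,Z_2,\dots)$ have independent normal coordinates with unit variances and mean vector
\[
\mu(\theta,\eta)=(\theta+b(\eta_1),\,\eta_1,\,\eta_2,\dots),\qquad
\theta\in\RR,\quad\eta\in H=\{\eta\in\ell^2:|\eta_j|<2^{1-j}\text{ for all }j\}.
\]
Take $\theta_0=0$, $\eta_0=0$ and $\Pi_\Theta=N(0,1)$. Under $\Pi_H$ the coordinates are independent, and $\eta_j$ is uniform on its interval for $j\ge2$. The two examples are:
\begin{itemize}
\item[(A)] $b(t)=t$, and $\eta_1$ has law $\frac12\delta_0+\frac12\mathrm{Unif}(-1,1)$;
\item[(B)] $b(t)=t^2$, and $\eta_1$ has density proportional to $e^{-1/(2t^2)}$ on $(-1,1)$.
\end{itemize}
Both priors have full support. We take $\rho_n=n^{-1/5}$.

\begin{proof}[Proof of Theorem \ref{false}]
The models are identifiable, and
\[
\log(p_{\theta,\eta}/p_0)=\langle\mu,X\rangle-\tfrac12\|\mu\|^2,\qquad
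d^2(P,P')=2\bigl(1-e^{-\|\mu-\mu'\|^2/8}\bigr)\le\tfrac14\|\mu-\mu'\|^2 ,
\]
where $\mu,\mu'$ are the respective mean vectors. The series $\langle\mu,X\rangle$ converges almost surely, uniformly in $\eta\in H$.

\emph{Conditions \textup{(S)} and \textup{(iii)}.} Continuity of $s_n$ follows by dominated convergence. For $|\theta|<\frac12$, the Kullback--Leibler divergence $\frac12\|\mu\|^2$ is minimized by $\eta^*(\theta)=(-\theta/2,0,\dots)$ in (A) and by $\eta^*(\theta)=0$ in (B). In both cases
\[
\mu(\theta,\eta^*(\theta)+\zeta)=\mu(0,\zeta)+\theta a,
\]
with $a=(\frac12,-\frac12,0,\dots)$ in (A) and $a=(1,0,\dots)$ in (B). The nuisance scores are spanned by $b'(0)Y+Z_1,Z_2,Z_3,\dots$, so $\tilde\ell=\langle a,X\rangle$ and $\tI=\|a\|^2$. We have, without remainder,
\begin{equation}\label{exact}
\log\prod_{i=1}^n\frac{q_{\theta_n(h),\zeta}}{q_{0,\zeta}}(X_i)=hW_n(\zeta)-\tfrac12h^2\|a\|^2,\qquad
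W_n(\zeta)=\sqrt n\,\PP_n\langle a,X-\mu(0,\zeta)\rangle .
\end{equation}
Under $Q_{0,\zeta}$, $W_n(\zeta)\sim N(0,\|a\|^2)$. This proves (S). It also bounds the expectation in (iii) by $Q_{0,\zeta}^ne^{M|W_n(\zeta)|}\le2e^{M^2/2}$.

\emph{Conditions \textup{(i)}, \textup{(ii)} and \textup{(iv)}.} The ratio in (iv) is at most $M/(2L\sqrt n\rho_n)\to0$. Choose $J=O(\log n)$ so that the coordinates beyond the $J$th have norm at most $\rho_n/8$ throughout $H$. Since $d_H(\eta,\eta')\le2\|\eta-\eta'\|$, a grid in the first $J$ coordinates gives a cover of size $e^{O(\log^2n)}$, which proves (ii). For (i), note that
\[
0\le\psi_\eta+\langle\mu(0,\eta),X\rangle\le\frac{M|Y|}{\sqrt n}+\|\mu(0,\eta)\|^2+\frac{M^2}n,
\qquad\|\mu(0,\eta)\|^2\le2\|\eta\|^2 .
\]
As $n^{-1/2}=o(\rho_n^2)$, the set $K_n(M)$ contains $\{\eta\in H:\|\eta\|\le\rho_n/4\}$ for large $n$. That set contains all $\eta\in H$ with $|\eta_j|\le\rho_n/(8\sqrt J)$ for $j\le J$. Its prior mass is thus at least $e^{-O(n^{2/5}\log n)}$ in both examples, while $n\rho_n^2=n^{3/5}$.

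\emph{The posterior.} Let $\bar Y$ and $\bar Z$ be the sample means of $Y$ and $Z_1$, and write $t=\eta_1$ and $c_n=n/(n+1)$. Given $\eta$, the posterior law of $h$ is
\begin{equation}\label{condpost}
N\bigl(c_n\sqrt n(\bar Y-b(t)),\,c_n\bigr).
\end{equation}
The posterior density of $t$ with respect to its prior is proportional to
\[
\exp\bigl(-\tfrac12nt^2+nt\bar Z\bigr)\,\exp\bigl(-\tfrac12c_n(\bar Y-b(t))^2\bigr).
\]
When $|\bar Y|\le1$ the second factor lies in $[e^{-2},1]$, so it can be ignored in showing that a set has vanishing posterior mass.

In (A), the integral of the first factor over $t\in(-1,1)$ is $O_{P_0}(n^{-1/2})$, while its value at the atom is one. Hence $\Pi_n(t=0)\to1$ in probability.

In (B), substitute $t=n^{-1/4}s$. Including the prior and omitting the second factor, the Lebesgue density of $s$ is proportional to the exponential of
\[
-\tfrac12\sqrt n\,(|s|-1/|s|)^2+n^{1/4}s\,(\sqrt n\bar Z),\qquad|s|<n^{1/4}.
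\]
On $\{|s^2-1|>\ep\}$ we have $(|s|-1/|s|)^2\ge c(1+|s|)$ for some $c=c(\ep)>0$. With probability tending to one, the exponent is therefore at most $-c\sqrt n(1+|s|)/4$ on that set. On $[1,1+n^{-1/4}]$ it is at least $-O_{P_0}(n^{1/4})$. Hence $\sqrt n\,b(t)=s^2$ tends to $1$ in posterior probability.

By (\ref{condpost}), the posterior for $h$ is within $o_{P_0}(1)$ in total variation of the law in the middle column below.
\[
\begin{array}{c|c|c}
 &\text{posterior for }h& N_n\\ \hline
\text{(A)}&N(\sqrt n\bar Y,\,1)&N(\sqrt n(\bar Y-\bar Z),\,2)\\
\text{(B)}&N(\sqrt n\bar Y-1,\,1)&N(\sqrt n\bar Y,\,1)
\end{array}
\]
So (v) holds and (\ref{bvm}) fails in both examples. Finally, in (A) we have $\langle a,\mu(0,\zeta)\rangle=0$, so (\ref{exact}) equals $\Gamma_n(h)$ for every $\zeta$ and (vi) holds. In (B) we have $v_n=0$, so (vii) holds.
\end{proof}

\subsection{An exact criterion}

Conditions (vi) and (vii) are uniform. Their combined form, required only in posterior probability, is necessary and sufficient for a stronger version of (\ref{bvm}), in which $h$ is also asymptotically independent of $\zeta=\eta-\eta^*(\theta)$. The argument uses the description of Metropolis--Hastings ratios by an exchange of coordinates (cf.\ Tierney \cite{Ti}).

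Extend $\eta^*$ by $\eta_0$ outside $U_0$, and assume that the shifts are jointly measurable. Let $\lambda=dh\times\Pi_H\times dg$, and let $T$ be the involution $T(h,\eta,g)=(g,\eta+v_n(g,h),h)$. Let $w_n$ be the density of the $\lambda$-absolutely continuous part of $\lambda\circ T$; it measures the effect of the shift on $\Pi_H$. Define
\[
R_n=\bigl[\ell_n(g,\eta+v_n(g,h))-\Gamma_n(g)\bigr]-\bigl[\ell_n(h,\eta)-\Gamma_n(h)\bigr]+\log w_n+\log\frac{\pi_n(g)}{\pi_n(h)} .
\]

\begin{proposition}
Let $\bar\Pi_n$ be the posterior law of $(h,\zeta)$ and $\nu_n$ that of $\zeta$. Then $\|\bar\Pi_n-N_n\times\nu_n\|\to0$ in $P_0$-probability if and only if $R_n\to0$ in probability when the data are drawn from $P_0^n$ and then $(h,\eta,g)$ is drawn from $S_n=\Pi_n\times N_n$.
\end{proposition}

\begin{proof}
The $\lambda$-density of $S_n$ is $f(h,\eta)\phi_n(g)$, so the $S_n$-absolutely continuous part of $S_n\circ T$ has density $e^{R_n}$. Hence $S_ne^{R_n}\le1$ and $\|S_n-S_n\circ T\|=S_n(1-e^{R_n})_+$. This distance therefore tends to zero in probability exactly when $R_n$ does.

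In the coordinates $(h,\zeta,g)$, the map $T$ exchanges $h$ and $g$. The $(h,\zeta)$-marginals of $S_n$ and $S_n\circ T$ are $\bar\Pi_n$ and $N_n\times\nu_n$, and $N_n\times\nu_n\times N_n$ is $T$-invariant. Passing to marginals and using the triangle inequality gives
\[
\|\bar\Pi_n-N_n\times\nu_n\|\le\|S_n-S_n\circ T\|\le2\|\bar\Pi_n-N_n\times\nu_n\| .\qedhere
\]
\end{proof}

\section{Semiparametric regression}

Consider the partial linear model $Y=\theta U+\eta(V)+e$, where $e\sim N(0,1)$ is independent of $(U,V)\sim P$, $V\in[0,1]$ and $PU^2<\infty$. Put $m(V)=\mathrm E[U\mid V]$ and $W=U-m(V)$. As in \cite{BK}, $\tilde\ell=eW$ and $\tI=PW^2$, which we assume to be positive. Let $\|\cdot\|_2$ be the $L_2(P)$-norm. The next result is a version of Theorem 7.1 in \cite{BK} with a stability condition on the prior.

\begin{theorem}
Let $H$ be totally bounded in $C[0,1]$, let $m\in C[0,1]$, and let $\{W\eta(V):\eta\in H\}$ be $P$-Donsker. Let $\Pi_\Theta$ be thick at $\theta_0$, and let $\eta_0$ lie in the support of $\Pi_H$. Suppose that for every $\ep>0$ there is an $r>0$ such that
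\begin{equation}\label{stab}
\Pi_H(A+tm)\ge e^{-\ep}\Pi_H(A)
\end{equation}
for all $|t|\le r$ and all measurable $A\subset\{\eta\in H:\|\eta-\eta_0\|_2\le r\}$. Then \textup{(\ref{bvm})} holds.
\end{theorem}

\begin{proof}
Write $t=\theta-\theta_0$ and $\xi=(\eta-\eta_0)(V)$. Since $H$ is totally bounded, the law of large numbers holds uniformly in $\xi$, and
\[
n^{-1}\ell_n=\PP_ne(tU+\xi)-\tfrac12\PP_n(tU+\xi)^2=-\tfrac12\bigl(t^2\tI+\|\xi+tm\|_2^2\bigr)+o_{P_0}(1)(1+t^2),
\]
uniformly in $(t,\xi)$. Outside $\{|t|\le r,\ \|\xi\|_2\le r\}$ the leading term is at most $-c(1+t^2)$, for some $c=c(r)>0$. It exceeds $-c/2$ on a set of positive prior mass. So the posterior is consistent: for some $r_n\downarrow0$, $\Pi_n(C_n\times D_n)\to1$ in probability, where $C_n=\{|h|\le r_n\sqrt n\}$ and $D_n=\{\eta\in H:\|\xi\|_2\le r_n\}$.

Apply Corollary \ref{norate} with $v=(h-g)m/\sqrt n$. Condition (a) follows from thickness and (c) from (\ref{stab}). For (b), expanding the squares shows that $[\ell_n(g,\eta+v)-\Gamma_n(g)]-[\ell_n(h,\eta)-\Gamma_n(h)]$ equals
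\[
(h-g)\bigl(\sqrt n\,\PP_nW\xi+h\,\PP_nWm\bigr)+\tfrac12(h^2-g^2)(\PP_nW^2-\tI).
\]
Here $PW\xi=PWm=0$. Moreover $\sup_{D_n}P(W\xi)^2\to0$, because the functions $\xi$ are uniformly bounded and $PW^2<\infty$. Asymptotic equicontinuity of the Donsker class gives $\sup_{D_n}|\sqrt n\,\PP_nW\xi|=o_{P_0}(1)$. The display is thus $o_{P_0}(1)(1+h^2)$, uniformly in $|g|\le M$ and $\eta\in D_n$, which proves (b).
\end{proof}

Condition (\ref{stab}) holds for every prior if $m=0$. It also holds, with equality and $\ep=0$, for a series prior $\eta=\sum_j\eta_je_j$ in a uniformly bounded $L_2(P)$-orthonormal system of continuous functions, with independent coefficients that are uniform on $(-\sigma_j,\sigma_j)$ and $\sum_j\sigma_j<\infty$. For this it suffices that the coefficients of $\eta_0$ lie in these intervals and that $m$ is a finite combination of the $e_j$.

\end{document}
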